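\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{de}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem*{thmn}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hamilton cycles in generalised associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the graph of every generalised associahedron of dimension at least two has a Hamilton cycle. Thus the clusters of a cluster algebra of finite type can be visited cyclically, each exactly once, by single mutations. This was known in types $A$, $B$ and $C$. The proof splits the clusters into faces whose factors can be mutated independently, extending a feature of Lamberti's polygon model for type $E$.
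\end{abstract}

\maketitle

\section{Introduction}

Lucas showed in \cite{Lu} that the flip graph on the triangulations of a convex polygon with at least five sides has a Hamilton cycle. Fomin and Zelevinsky later identified this graph as the exchange graph of a cluster algebra of type $A$, and they attached a finite exchange graph $\E(\Delta)$ to every Dynkin diagram $\Delta$, see \cite{FZ1,FZ2}. It is the graph of a simple polytope, the generalised associahedron \cite{CFZ}, and it is defined for all finite Coxeter groups \cite{FR,HLT}. In this paper we extend the theorem of Lucas to all of these graphs.

Our starting point is the model of Lamberti \cite{La}, in which a Dynkin diagram with three legs is treated by gluing polygons, with one kind of diagonal for each leg. A diagonal of the model can cut off smaller polygons, and these may then be triangulated independently of each other. In type $E_6$ this sorts $350$ of the $833$ clusters into seven blocks of size $2\cdot5\cdot5$. Each block is a product of small flip graphs, so it carries a Hamilton cycle.

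We show that \emph{all} clusters can be sorted into such blocks, once the factors are allowed to be exchange graphs of any smaller type. The blocks are called cells, and they are selected by a frozen vertex placed at the end $p$ of a longest leg. Outside type $E_8$ they have the following description.

\begin{thmn}[\ref{weights}]
In types $A_n$, $D_n$, $E_6$ and $E_7$ the cells are indexed by the weights $\lambda$ in the Weyl group orbit of $\omega_p$. The cell of $\lambda$ is the exchange graph of the subdiagram on which $\lambda$ vanishes.
\end{thmn}

We then join the Hamilton cycles of the cells along squares. For the two simply laced series this gives a stronger statement.

\begin{thmn}[\ref{AD}]
Every edge of $\E(A_n)$, $n\geq2$, and of $\E(D_n)$, $n\geq4$, lies on a Hamilton cycle.
\end{thmn}

Together with the exceptional types we obtain the main result.

\begin{thmn}[\ref{main}]
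The graph of the generalised associahedron of any finite Coxeter group of rank at least two has a Hamilton cycle.
\end{thmn}

None of our arguments uses a computer search.

\textbf{Relation to previous work:}
A second proof in type $A$ was given by Hurtado and Noy \cite{HN}. Manneville and Pilaud \cite{MP} found Hamilton cycles in all graph associahedra, which covers types $B$ and $C$. Hamilton paths in the lattice quotients of the weak order of type $A$ were constructed by Hoang and M\"utze \cite{HM}. Brenner, Cardinal, McConville, Merino and M\"utze \cite{BCMMM} extended this to supersolvable hyperplane arrangements. The arrangements of types $D$, $E$, $F$ and $H$ are not supersolvable, and to the best of our knowledge the problem was open in types $D_n$, $E_n$, $F_4$ and $H_4$. The corresponding theorem for permutahedra of all types is due to Conway, Sloane and Wilks \cite{CSW}.

Joining cycles along squares is a standard device, used for instance in \cite{CSW,MP}. In type $A$ our partition is also classical: it sorts triangulations by the triangle resting on a fixed side. What is added here is the partition in the other types, and the control of the places where two cells meet.

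\textbf{Organisation of the article:}
Section~\ref{prelim} collects the facts we use about finite type. In Section~\ref{cells} we construct the cells and prove Theorem~\ref{weights}. Section~\ref{gluing} contains the lemmas for joining cycles. They are applied to types $A$, $D$ and $E$ in Section~\ref{ADE}. In Section~\ref{last} we treat the remaining types and state two problems.

\section{Preliminaries}\label{prelim}

Until Section~\ref{last} all Dynkin diagrams are simply laced. Nodes are numbered as in Bourbaki. So in $D_n$ the nodes $n-1$ and $n$ are joined to $n-2$, and $E_n$ is the path $1,3,4,\dots,n$ with the node $2$ joined to $4$.

\subsection{Exchange graphs and their faces}
The vertices of $\E(\Delta)$ are the clusters, and two clusters are adjacent if they differ in one variable. The \emph{rank} is the number $n$ of nodes of $\Delta$. A cluster $T$ is the vertex set of a quiver $Q_T$. We write $b_{xy}$ for the number of arrows $x\to y$ minus the number of arrows $y\to x$.

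If $S$ is a subset of a cluster, the clusters containing $S$ span a \emph{face} $\E_S$ of codimension $|S|$. A face of codimension one is a \emph{facet}. At each vertex of a facet exactly one edge leaves the facet. We use the following results of \cite{FZ1,FZ2} without further mention.

\begin{itemize}
\item The face $\E_S$ is connected. For any cluster $T\supseteq S$ it is the exchange graph of $Q_T\setminus S$. Hence it is the Cartesian product of the exchange graphs of the components of $Q_T\setminus S$, which we call its \emph{factors}. A face of rank $d$ has at least $2^d$ vertices.
\item The quiver $Q_T$ has no multiple arrows, its chordless cycles are oriented, and every full subquiver which is a tree is of Dynkin type. In particular at most three arrows start at any vertex, and at most three end there.
\end{itemize}

\subsection{Sections}
Let $\Delta$ be connected. The repetitive quiver $\Z\Delta$ has vertices $(i,h)$, where $i$ is a node and the \emph{height} $h$ is an integer whose parity is given by a fixed bipartition of $\Delta$. Each vertex names a cluster variable and all variables occur, see \cite{FZ1,BMRRT}. These are the coloured diagonals of \cite{La}. The translation $h\mapsto h+2$ and the reflection $h\mapsto-h$ induce automorphisms of $\E(\Delta)$.

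A \emph{section} is a choice of one height $\xi_i$ for each node, with $|\xi_i-\xi_j|=1$ for adjacent nodes. A section is a cluster, and its quiver is $\Delta$ with all edges directed towards the larger height. Mutation at a source raises its height by two, and mutation at a sink lowers it by two. The facet defined by $(i,h)$ therefore has type $\Delta\setminus\{i\}$.

\subsection{Frozen vertices}
Attach a frozen vertex $f$ in any way to the quiver of one cluster. Mutation then produces an extended quiver $\widehat Q_T$ for every cluster $T$. We put $m_x=b_{fx}$ for $x\in T$.

\begin{thm}\label{frozen}
\begin{enumerate}[(a)]
\item There is a subset $S$ of a cluster such that $m_x\geq0$ for all $x\in T$ if and only if $T\supseteq S$. For these clusters $S$ is the set of neighbours of $f$. The same holds, with another set, for $m_x\leq0$.
\item Suppose that $f$ is attached to a section by a single arrow starting at $f$. Then there is a real function $\eta$ on the clusters such that $\eta(T)-\eta(T')$ has the sign of $m_k$, zero included, whenever $T'$ is the mutation of $T$ at $k$.
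\end{enumerate}
\end{thm}

Both parts are known. The numbers $m_x$ mutate like the entries of a $g$-vector. The initial rows which become non-negative at $T$ form the $g$-vector cone of $T$ for the transposed exchange matrix, and on this cone the $m_x$ are the coordinates with respect to the generators. In finite type these cones form a complete fan realising the cluster complex, see \cite[\S\S8, 10]{Re}. This is (a), the second half following by reversing all arrows. In (b), $m_k$ is one fixed entry of the $c$-vector of $k$. The $g$-vector fan is the normal fan of a polytope \cite{HLT,HPS}, and the $c$-vectors are dual to the $g$-vectors \cite{NZ}. So $\eta$ can be taken to be a coordinate on this polytope.

For type $E_8$ we also need a result of Seven.

\begin{thm}[\cite{Se}]\label{seven}
Let $\widehat Q$ be mutation equivalent to an orientation of $\widetilde E_8$. There is a positive semidefinite symmetric matrix $A$ of corank one, with $A_{xx}=2$ and $|A_{xy}|=|b_{xy}|$ for $x\neq y$, such that the product of the numbers $-A_{xy}$ along any non-oriented chordless cycle is positive.
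\end{thm}

\section{Cells and contacts}\label{cells}

In this section $\Delta$ is connected. Let $p=1$ in types $A_n$ and $D_n$, and $p=n$ in type $E_n$. Choose a section and attach $f$ by one arrow $f\to p$. The extended quiver has type $A_{n+1}$, $D_{n+1}$, $E_7$, $E_8$ or $\widetilde E_8$, according as $\Delta$ is $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$.

\subsection{Cells}
For a cluster $T$ put
$$N^+=\{x\in T: m_x>0\},\quad N^-=\{x\in T:m_x<0\},\quad N=N^+\cup N^-.$$
A mutation outside $N$ does not change the arrows at $f$. Hence $N^+$ and $N^-$ are constant on the face $\E_N$, and these faces partition the set of clusters.

\begin{de}
The faces $\E_N$ are the \emph{cells} of $\E(\Delta)$. A variable $k\in N$ \emph{touches} a factor of $\E_N$ if it has a neighbour in the corresponding component of $Q_T\setminus N$.
\end{de}

Touching does not depend on the cluster $T$ of the cell. By Theorem~\ref{frozen}(a) there is exactly one cell with $N^-=\emptyset$, the \emph{top cell}. It is the facet defined by the chosen variable at the node $p$. There is also exactly one cell with $N^+=\emptyset$, the \emph{bottom cell}. One reaches it from the top cell by mutating $p$ in a section where $p$ is a sink. So it is again a facet of type $\Delta\setminus\{p\}$. No other cell is a facet.

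\subsection{Contacts}
Let $F=\E_N$ be a cell and $k\in N$. The \emph{contact} of $F$ at $k$ is the set of clusters $T$ of $F$ such that $m_kb_{kj}\geq0$ for all $j\in T\setminus N$.

\begin{prop}\label{contact}
Let $H$ be the contact of $F$ at $k$.
\begin{enumerate}[(a)]
\item $H$ is a face of $F$. It is the product of one facet of each factor touched by $k$ and of all the other factors.
\item Mutation at $k$ maps $H$ isomorphically onto the contact $H'$ of another cell $F'$ at the new variable. An edge of $H$ and its image are opposite sides of a square.
\item The codimensions of $H$ in $F$ and of $H'$ in $F'$ add up to at most three.
\end{enumerate}
\end{prop}
\begin{proof}
Regard $k$ as a frozen vertex for $F$. By Theorem~\ref{frozen}(a), $H$ is non-empty, and it is the face obtained by fixing the neighbours of $k$ in $T\setminus N$, for any $T\in H$. If one component contained two of these neighbours, a pair at minimal distance would give a chordless cycle of $Q_T$ in which $k$ is a sink or a source. This proves (a).

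Mutate $T\in H$ at $k$. For $j\neq k$ the product $m_kb_{kj}$ is preserved, and $m_j$ changes exactly when this product is positive. If $m_j=0$ after the mutation, then $m_j$ either has changed or was zero before. In both cases $m_kb_{kj}\geq0$, so the new cluster lies in a contact $H'$. Both $H$ and $H'$ are swept out by the mutations at vertices adjacent to neither $f$ nor $k$. These commute with the mutation at $k$, and (b) follows.

The two codimensions count disjoint sets of vertices $j$ with $m_kb_{kj}>0$. There are at most three such vertices.
\end{proof}

The \emph{cell graph} has the cells as vertices, and one edge for each pair $H,H'$ as above. We call $H$ the contact of $F$ with $F'$, and say that corresponding edges of $H$ and $H'$ are \emph{parallel}. The function $\eta$ is constant on cells and increases when we cross a contact at some $k\in N^-$. Any sequence of such crossings therefore ends in the top cell. In particular the cell graph is connected.

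\subsection{The size of a cell}

\begin{lemma}\label{bound}
Every cell has $|N^+|\leq3$. If two elements of $N^+$ touch a common factor, then $\Delta=E_8$, $|N^+|=2$, and neither of them touches another factor. The same holds for $N^-$.
\end{lemma}
\begin{proof}
Reversing all arrows exchanges $N^+$ and $N^-$, so we consider $N^+$. Call a set of vertices of $\widehat Q_T$ \emph{critical} if it spans a non-oriented chordless cycle, or if it is a pair joined by several arrows. Call $k,k'\in N^+$ \emph{linked} if they are adjacent or touch a common factor. In that case a shortest path from $k$ to $k'$ with interior in $T\setminus N$ forms a critical set with $f$. If $\Delta\neq E_8$, then $\widehat Q_T$ is of finite type and has no critical set, and the lemma follows.

Let $\Delta=E_8$, and take $A$ from Theorem~\ref{seven}. For a critical set $Y$, the sign condition gives a vector $\delta$, equal to $\pm1$ on $Y$ and zero elsewhere, with $\delta^tA\delta\leq0$. Thus $A\delta=0$. It follows that there is at most one critical set $Y$, and that every vertex outside $Y$ is joined to $Y$ by an even number of arrows.

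Suppose that $m_k\geq2$ for some $k$. Then $Y=\{f,k\}$. Any other element of $N^+$ would be adjacent to $k$ and give a second critical set. So $|N^+|=1$, and we may now assume that $m_k=1$ on $N^+$.

Suppose that $k,k'\in N^+$ are linked, and let $Y$ be the resulting critical set. A third element of $N^+$ is adjacent to $f$, hence to another vertex of $Y$. It would be linked to $k$ or $k'$ and lie in a second critical set. So $|N^+|=2$.

Assume moreover that $k$ and $k'$ touch a common factor. If they are adjacent, then $Y=\{f,k,k'\}$, and a neighbour $j\notin N$ of $k$ in $Q_T$ is also adjacent to $k'$. The triangle on $j,k,k'$ is oriented, so mutation at $j$ removes the arrow between $k$ and $k'$. We may therefore assume that they are not adjacent, and then $Y$ passes through the common factor. A neighbour $j$ of $k$ in another factor would be adjacent to $k'$ by parity, and $\{f,k,j,k'\}$ would be a second critical set. The same applies to $k'$.

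Finally, suppose that no two elements of $N^+$ are linked and that $|N^+|\geq4$. Then $f$ and four of its neighbours span a star. This gives $\delta$ with $A\delta=0$, equal to $2$ at $f$, to $\pm1$ at the four neighbours, and zero elsewhere. Modulo $2$ it is a non-zero vector in the kernel of the exchange matrix of $Q_T$. But the determinant of this matrix is invariant under mutation and equals $1$ in type $E_8$.
\end{proof}

\subsection{Cells and weights}
For a weight $\lambda=\sum\lambda_i\omega_i$ let $Z(\lambda)$ be the subdiagram of nodes with $\lambda_i=0$. We view the Weyl group orbit $W\omega_p$ as a graph, joining $\lambda$ and $s_k\lambda$ whenever $\lambda_k\neq0$.

\begin{thm}\label{weights}
Let $\Delta$ be $A_n$, $D_n$, $E_6$ or $E_7$. There is an isomorphism $\lambda\mapsto F_\lambda$ from $W\omega_p$ to the cell graph. The cell $F_\lambda$ contains a section with $m_i=\lambda_i$ for all $i$, so it has type $Z(\lambda)$. Its contact with an adjacent cell $F_{\lambda'}$ has type $Z(\lambda)\cap Z(\lambda')$.
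\end{thm}
\begin{proof}
To a section $\xi$ attach the weight $\lambda=\sum m_i\omega_i$. The \emph{label} of $\xi$ consists of $\lambda$ and the heights $\xi_i$ with $\lambda_i\neq0$. It determines the cell of $\xi$, and any section with these heights has the same label.

Suppose that $\lambda_k=1$, and consider a component of $\Delta\setminus\{k\}$. If it contains a node with $\lambda_i\neq0$, the path from $k$ to a nearest such node forms a chordless cycle with $f$. This cycle is oriented, so the arrow between $k$ and the component starts at $k$. If $\lambda$ vanishes on the component, we achieve the same by raising all its heights by two if necessary. Hence some section with the given label has $k$ as a source. It lies in the contact at $k$. Mutation at $k$ gives a section of weight $s_k\lambda$, whose label depends only on the old label and $k$. For $\lambda_k=-1$ we make $k$ a sink instead, and this is the inverse move. The contact has type $Z(\lambda)\cap Z(s_k\lambda)$.

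Let $\Omega$ be the graph of labels obtained by such moves from the initial one. The natural maps from $\Omega$ to the cell graph and to $W\omega_p$ are bijective on the edges at each vertex. So they are coverings of connected graphs.

Suppose that $\lambda_k=\lambda_{k'}=-1$ with $k\neq k'$. These nodes are not adjacent, since triangles of $\widehat Q_T$ are oriented. The changes that make $k$ a sink do not affect the arrows at $k'$. So both can be made sinks, and the two moves commute. Moves at negative entries increase $\eta$, so by the diamond lemma $\Omega$ has exactly one label without negative entries. The fibres over the top cell and over $\omega_p$ are thus single points, and both coverings are isomorphisms.
\end{proof}

Write $\Cat(\Delta)$ for the number of clusters. The next identity is Segner's recurrence in type $A$.

\begin{cor}
In these types $\Cat(\Delta)=\sum_{\lambda\in W\omega_p}\Cat(Z(\lambda))$.
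\end{cor}

\section{Joining Hamilton cycles}\label{gluing}

We call an edge \emph{good} in a graph if it lies on a Hamilton cycle of that graph.

\subsection{Joining along a tree}

\begin{lemma}\label{tree}
Let the vertex set of a graph be partitioned into cycles, indexed by the vertices of a tree. For each edge of the tree let a square be given, with one side on each of the two cycles, and mark these two sides. If the marked edges are pairwise distinct, then replacing the marked sides of each square by its other two sides gives a Hamilton cycle.
\end{lemma}
\begin{proof}
Each replacement merges two disjoint cycles and keeps all other marked edges.
\end{proof}

We apply this to a rooted spanning tree of the cell graph, as follows. The root \emph{receives} a given edge $e$. A cell which has received an edge chooses a Hamilton cycle through it. On this cycle it chooses one more edge in its contact with each child, all these edges being different from each other and from the received one. Each child then receives the parallel edge. If this can be carried out in every cell, then $e$ is good in $\E(\Delta)$.

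\subsection{The graph $\E(A_3)$}

\begin{lemma}\label{A3}
Any two edges of $\E(A_3)$ lie on a common Hamilton cycle. An edge of a square facet lies on a Hamilton cycle containing three edges of this facet.
\end{lemma}
\begin{proof}
The graph consists of three squares $t_i\,l_i\,b_i\,r_i$, $i\in\Z/3\Z$, the edges $r_il_{i+1}$, a vertex $u$ joined to all $t_i$, and a vertex $v$ joined to all $b_i$. The symmetry group of the hexagon has three orbits on edges: the twelve sides of squares, the three edges $r_il_{i+1}$, and the six edges at $u$ and $v$. The Hamilton cycle
$$u,\,t_1,\,l_1,\,b_1,\,r_1,\,l_2,\,b_2,\,v,\,b_3,\,r_3,\,t_3,\,l_3,\,r_2,\,t_2$$
contains three sides of the first square, which gives the second claim. It also contains two thirds of each orbit. So each edge lies on two thirds of its images under the group, which gives the first.
\end{proof}

\subsection{Choosing edges in a cell}
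A face of an exchange graph is \emph{broad} if it has rank at least two and codimension at most one in each factor. By Proposition~\ref{contact}, every contact of rank at least two is broad. We use the theorem of Dvo\v r\'ak \cite{Dv} that in a cube of dimension $d\geq2$ any set of at most $2d-3$ edges forming vertex-disjoint paths lies on a Hamilton cycle.

\begin{lemma}\label{choose}
Let $F$ be an exchange graph of rank $d\geq2$ and $e$ an edge of $F$. Assume that $F$ has one factor and $e$ is good, or that all edges are good in each factor of rank at least two. Let $H_1,\dots,H_r$, $0\leq r\leq3$, be a list of broad faces such that
\begin{enumerate}[(i)]
\item at most two of them have codimension at least two, and these are distinct;
\item if $r=3$, no proper face occurs twice.
\end{enumerate}
Then some Hamilton cycle of $F$ contains pairwise distinct edges $e$, $e_1\in H_1,\dots,e_r\in H_r$.
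\end{lemma}
\begin{proof}
\emph{Step 1.} We first treat only the faces of codimension at least two. Say these are $H_1$ and $H_2$; if there are fewer, omit the corresponding choices. If $F$ has one factor there are none, and there is nothing to prove. If $F$ is a cube, such faces exist only for $d\geq4$. Take $e_1\in H_1$ disjoint from $e$, take any further edge $e_2\in H_2$, and apply Dvo\v r\'ak's theorem.

Otherwise $F=F_1\times F'$, where $F_1$ is a factor with at least five vertices. Choose a Hamilton cycle $C_1$ of $F_1$ and a Hamilton path $P$ of $F'$ such that $e$ is an edge of $C_1\times P$. This is possible by induction on the number of factors. Call the edges of the copies of $C_1$ \emph{horizontal}. Every vertex of a broad face lies on a horizontal edge of that face. By Lemma~\ref{tree} we get a Hamilton cycle by assigning to each edge of $P$ a \emph{joining edge} of $C_1$, with different edges for consecutive edges of $P$.

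Suppose that $e$ is horizontal. Each of $H_1,H_2$ has at least two horizontal edges. Together they have at least five vertices, and so at least three horizontal edges. Hence we can choose distinct horizontal $e_1,e_2\neq e$. Now choose the joining edges one after the other, avoiding the previous one and the projections of $e,e_1,e_2$ to $C_1$. At most four edges are excluded each time.

Suppose that $e=\{x\}\times\bar e$ with $\bar e\in P$. We must assign to $\bar e$ an edge $s$ of $C_1$ at $x$. If one of the two faces, say $H_1$, is a square containing $e$, then $H_1=s\times\bar e$ for such an $s$. Let $e_1$ be the side opposite to $e$, and let $e_2$ be a horizontal edge of $H_2$ at a vertex outside $H_1$. If neither is such a square, then $H_1$ has a horizontal edge $e_1$ disjoint from $e$. Indeed, otherwise its projection to $F_1$ would have at most three vertices and so be an edge at $x$, and its projection to $F'$ would be $\bar e$. Let $e_2\neq e_1$ be a horizontal edge of $H_2$, and let $s$ be an edge of $C_1$ at $x$ different from the projection of $e_2$. In both cases choose the other joining edges as before, moving away from $\bar e$.

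\emph{Step 2.} Let $C$ be the cycle from Step 1. The remaining $H_i$ have codimension at most one, so each of their vertices lies on an edge of $C$ inside $H_i$. If $d=2$ then $H_i=F$, and if $d\geq4$ then $H_i$ has at least eight vertices. In both cases $H_i$ contains at least four edges of $C$, and the $e_i$ can be chosen one at a time.

Let $d=3$, so that all $H_i$ have codimension at most one. By Hall's theorem it suffices that any $j$ members of the list together contain $j+1$ edges of $C$. This is clear if one of them is $F$. One, two or three distinct facets have together at least $4$, $6$ or $7$ vertices, and so at least $2$, $3$ or $4$ edges of $C$. By (ii), the only case left is that $r=2$ and $H_1=H_2$ is a facet. A pentagon contains at least three edges of $C$, and two edges suffice if $e\notin H_1$. So let $H_1$ be a square containing $e$. We need a Hamilton cycle through $e$ with three edges in $H_1$. For $\E(A_3)$ this is Lemma~\ref{A3}. Otherwise $F$ is a prism over a square or a pentagon, with $H_1$ as a lateral face. Join the two bases along a lateral face next to $H_1$, choosing the one containing $e$ if there is one.
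\end{proof}

\section{Types $A$, $D$ and $E$}\label{ADE}

\subsection{Type $D_4$}

\begin{lemma}\label{D4}
Every edge of $\E(D_4)$ is good.
\end{lemma}
\begin{proof}
Denote the variables at the three leaves by $x_{i,t}$ and those at the branch node by $y_t$, where $i\in\{1,2,3\}$ and $t\in\Z/4\Z$. With $\{i,j,l\}=\{1,2,3\}$, the $32+12+6$ clusters are
\begin{align*}
(t;S)&=\{y_t\}\cup\{x_{i,t+1}:i\in S\}\cup\{x_{i,t}:i\notin S\},\quad S\subseteq\{1,2,3\},\\
B_{i,t}&=\{x_{i,t-1},x_{i,t+1},x_{j,t},x_{l,t}\},\\
C_{ij}&=\{x_{i,0},x_{i,2},x_{j,1},x_{j,3}\}.
\end{align*}
Write $(t;S,S',\dots)$ for the sequence $(t;S),(t;S'),\dots$, and consider the path
\begin{gather*}
(0;\emptyset,2,12,1),\ B_{1,0},\ C_{21},\ B_{2,1},\ (1;2,\emptyset),\ (0;123,13,3,23),\\
B_{1,1},\ C_{13},\ B_{3,2},\ (1;12,1,13,3),\ B_{3,1},\ C_{31},\ B_{1,2},\ (1;23,123).
\end{gather*}
Follow it by its image under the automorphism which adds $2$ to $t$ and exchanges the indices $i=1,2$. This is a Hamilton cycle. Translation, reflection and the permutations of $i$ leave five orbits of edges. They are represented by
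\begin{gather*}
(0;\emptyset)(0;2),\qquad(0;2)(0;12),\qquad(1;\emptyset)(0;123),\\
(0;1)B_{1,0},\qquad B_{1,0}C_{21},
\end{gather*}
and all five lie on the cycle.
\end{proof}

\subsection{The series $A$ and $D$}

\begin{thm}\label{AD}
Every edge of $\E(A_n)$, $n\geq2$, and of $\E(D_n)$, $n\geq4$, lies on a Hamilton cycle.
\end{thm}
\begin{proof}
We use induction on $n$. The cases $A_2$, $A_3$ and $D_4$ are settled. Let $e$ be an edge, viewed as a set of $n-1$ variables.

\emph{Type $A_n$.} A triangulation has at least two diagonals which cut off a triangle, so $e$ contains one of them. We can thus attach $f$ so that $e$ lies in the top cell, which we take as the root. By Theorem~\ref{weights} the cell graph is a path, and all contacts have rank at least $n-3$. For $n\geq5$ Lemma~\ref{choose} applies in every cell.

For $n=4$ the cells have types $A_3$, $A_2$, $A_1\times A_1$, $A_2$, $A_3$. The two contacts of the middle cell are single edges in different factors, and we use these. It only remains to ensure that the second cell does not receive its contact with the third. The first contact is a pentagon, so it contains at least three edges of the cycle of the top cell, and only two have to be avoided.

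\emph{Type $D_n$, $n\geq5$.} The weights are $\pm\eps_i$, $1\leq i\leq n$. The cell graph consists of the two paths $\pm\eps_1,\dots,\pm\eps_{n-1}$ and the square $\eps_{n-1},\eps_n,-\eps_{n-1},-\eps_n$. Deleting the edge between $\eps_n$ and $-\eps_{n-1}$ gives our spanning tree.

We claim that $f$ can be attached so that $e$ lies in $F_{\eps_1}$, $F_{\eps_n}$ or $F_{\eps_{n-1}}$. We use the punctured $n$-gon \cite{Sc}, whose variables are chords and radii of two colours. We have $\eps_1=\omega_1$, $\eps_n=\omega_n-\omega_{n-1}$ and $\eps_{n-1}=\omega_{n-1}+\omega_n-\omega_{n-2}$, and the chordless cycles through $f$ are oriented. So the three cells are defined, respectively, by
\begin{enumerate}[(1)]
\item a chord cutting off a triangle;
\item two radii of the same colour at adjacent vertices;
\item the two radii at one vertex and a longest chord at this vertex.
\end{enumerate}
Rotations, reflections and the change of colours act transitively on the sets of each kind. So we must show that $e$ contains such a set. If $e$ has no chord, it consists of $n-1$ radii of one colour and contains (2). Suppose that $e$ has a chord but does not contain (1). Then each polygon cut off by a chord of $e$ is not fully triangulated. As only one arc is missing, there is a single outermost chord, and the punctured polygon outside it is triangulated by radii. This gives (2), or (3) if that polygon is a digon with both radii at one vertex. The claim follows, and we take the cell of $e$ as the root.

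The contacts between $F_{\pm\eps_{n-2}}$ and $F_{\pm\eps_{n-1}}$ have rank $n-4$. They have codimension two in $F_{\pm\eps_{n-2}}$, and no other contact of any cell has codimension more than one. All other contacts have rank at least $n-3$. Only $F_{\eps_{n-1}}$ can have three children, and its contacts with $F_{\pm\eps_n}$ are the whole cell. So for $n\geq6$ Lemma~\ref{choose} applies in every cell.

Let $n=5$. The cells $F_{\pm\eps_4}$ are pentagons, and their contacts with the cubes $F_{\pm\eps_3}$ are single edges $g^\pm$. Assume first that $e\neq g^+$. If the cube $F_{\eps_3}$ is the parent of the pentagon, it receives an edge in the factor of node $4$ or $5$, while its contact with the pentagon lies in the factor of node $1$. These two edges lie on a common Hamilton cycle. If a pentagon is the child of a cell $F_{\pm\eps_5}$, it is the only child. The contact contains at least three edges of the parent's cycle, so we can arrange that $g^\pm$ is not received. A pentagon then has enough edges for all its children. The other cells are covered by Lemma~\ref{choose}.

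It remains to see that $g^+$ is good. It arises by omitting node $1$ from a section in which node $3$ is a sink, and all such edges are translates of each other. The cell $F_{\eps_2}$ contains such a section $v$. Run the construction with a root $F_{\eps_5}$. Then $F_{\eps_1}$ is the only child of $F_{\eps_2}$, and the contact is all of $F_{\eps_2}$. Of the two edges of the cycle at $v$, choose for this contact one that was not received. The resulting Hamilton cycle contains the mutation of $v$ at node $1$, which is a translate of $g^+$.
\end{proof}

\subsection{Type $E_6$}
We denote a weight by listing the nodes where it is $1$, a bar, and the nodes where it is $-1$. For example $23|4=\omega_2+\omega_3-\omega_4$.

\begin{prop}\label{E6}
Every edge of a facet of type $D_5$ is good in $\E(E_6)$.
\end{prop}
\begin{proof}
By the symmetry of the diagram we may take the facet as the top cell. It is the root of the spanning tree formed by the path
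\begin{gather*}
6|\emptyset,\ \ 5|6,\ \ 4|5,\ \ 23|4,\ \ 12|3,\ \ 14|23,\ \ 15|4,\ \ 16|5,\ \ 1|6,\\
3|16,\ \ 4|36,\ \ 25|46,\ \ 5|26,\ \ 4|25,\ \ 3|4,\ \ 1|3,\ \ \emptyset|1
\end{gather*}
and the branches
\begin{align*}
&23|4\to3|2, && 12|3\to2|1\to4|12,\\
&16|5\to36|15, && 15|4\to35|14\to5|3\to46|35,\\
&25|46\to2|5, && 5|26\to6|2\to26|4.
\end{align*}
All $27$ weights occur. Each cell has at most two children, and at most one of its contacts with them has codimension two. By Theorem~\ref{weights} all contacts in the tree have rank at least two, except for two single edges. So Lemma~\ref{choose} applies apart from the following two places.

The contact of the pentagon $14|23$ with $15|4$ is an edge, which the pentagon must not receive. The parent $12|3$ has type $A_3$, and its cycle has at least three edges in the pentagonal contact. So a suitable choice exists. The contact of $12|3$ with its other child is the whole cell and causes no difficulty.

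The contact of the cube $4|36$ with its only child is an edge in the factor of node $1$. The cube receives an edge in the factor of node $2$ or $5$, and these two edges lie on a common Hamilton cycle.
\end{proof}

\subsection{Types $E_7$ and $E_8$}

\begin{lemma}\label{up}
In types $E_7$ and $E_8$ all cells have rank at least two. Every cell other than the top cell has a contact of rank at least two at some $k\in N^-$.
\end{lemma}
\begin{proof}
In type $E_8$ we have $|N|\leq6$ by Lemma~\ref{bound}. A cell of rank two has $|N^-|=3$, and a cell of rank three has $|N^-|\geq2$. In type $E_7$ the $56$ weights are the following and their negatives:
\begin{gather*}
7|\emptyset,\ 6|7,\ 5|6,\ 4|5,\ 23|4,\ 3|2,\ 12|3,\ 14|23,\ 2|1,\ 15|4,\\
4|12,\ 16|5,\ 35|14,\ 17|6,\ 36|15,\ 5|3,\ 1|7,\ 37|16,\ 46|35,\\
3|17,\ 47|36,\ 26|4,\ 4|37,\ 257|46,\ 6|2,\ 25|47,\ 27|5,\ 57|26.
\end{gather*}
So again all cells have rank at least two. Those of rank at most three have $|N^-|\geq2$, and those of rank two have only one factor.

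In a cell of rank two, the elements of $N^-$ touch disjoint sets of factors by Lemma~\ref{bound}, and they outnumber the factors. One of them touches none, and its contact is the whole cell. In a cell of rank three, two elements of $N^-$ cannot both touch two factors, since they would share one, against Lemma~\ref{bound}. So one contact has codimension at most one. In a cell of rank at least four any $k\in N^-$ will do. This is clear if the contact has codimension at most two. If it has codimension three, it is isomorphic to the adjacent cell by Proposition~\ref{contact}(c).
\end{proof}

\begin{prop}\label{E78}
An edge which is good in a facet of type $E_6$ of $\E(E_7)$ is good in $\E(E_7)$. The graphs $\E(E_7)$ and $\E(E_8)$ have Hamilton cycles.
\end{prop}
\begin{proof}
We treat $E_7$ first, with the given facet as the top cell, and then $E_8$. For every cell other than the top cell, choose as its parent the cell across a contact given by Lemma~\ref{up}. Since $\eta$ increases, this is a spanning tree rooted at the top cell.

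The contacts of a cell with its children are broad and belong to distinct elements of $N^+$. By Lemma~\ref{bound} there are at most three, and two of codimension at least two are distinct. If there are three, they are proper in disjoint sets of factors. The cell then has rank at most five, so they do not all have codimension at least two. Hence conditions (i) and (ii) of Lemma~\ref{choose} hold. A cell with several factors is not a facet, so it has rank at most six and its factors have type $A$ or $D$. By Theorem~\ref{AD}, we only need to check that the cells of types $E_6$ and $E_7$ receive good edges.

In type $E_7$ the root receives a good edge by assumption; such edges exist by Proposition~\ref{E6}. In type $E_8$ the root has a single contact, a facet of type $E_6$. We pick an edge which is good in this facet. By the case $E_7$ it lies on a Hamilton cycle of the root. No edge is prescribed here, so we use this edge for the child.

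Let $F$ be a cell of type $E_6$ other than the root, and let $H$ be its contact with the parent, at the variable $k$. Suppose that $H$ is a facet, obtained by fixing a variable $j$. Choose a section of $F$ containing $j$. Together with $k$ it spans a Dynkin tree, namely $E_6$ with one node attached at $j$. So $j$ is the end of a long leg, $H$ has type $D_5$, and Proposition~\ref{E6} applies. Suppose that $H=F$. Then the parent is either the root in type $E_8$, or it has rank six and equals its contact. In both cases the received edge is parallel to an edge which is good in the parent's contact, so it is good in $F$.

The only cell of type $E_7$ other than the root is the bottom cell of $\E(E_8)$. Take a section in it in which $p$ is a sink. Mutating at $p$ shows that the contact is a facet of type $E_6$, and that the parent equals its contact. So the received edge is good in this facet, hence in the cell.
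\end{proof}

\section{The remaining types and further directions}\label{last}

The diagrams $F_4$ and $H_4$ are paths. We call their nodes $a,b,c,d$ in order, and write $a_h,c_h$ for even $h$ and $b_h,d_h$ for odd $h$ for the vertices of $\Z\Delta$. As before, sections are clusters, translation and reflection are automorphisms, and the facet of a variable has the type obtained by deleting its node \cite{FZ1,FR}. Here we can work directly with the polygons cut off by single variables, as in \cite{La}.

\subsection{Type $F_4$}

\begin{prop}\label{F4}
The graph $\E(F_4)$ has a Hamilton cycle.
\end{prop}
\begin{proof}
Heights are taken modulo $14$, and there are $105$ clusters. The facet of $c_h$ is the product of the edge $d_{h-1}d_{h+1}$ with the pentagon whose vertices are, in order,
$$\{a_{h-2},b_{h-1}\},\ \{b_{h-1},a_h\},\ \{a_h,b_{h+1}\},\ \{b_{h+1},a_{h+2}\},\ \{a_{h+2},a_{h-2}\}.$$
The facet of $b_h$ is described symmetrically. Consider the $21$ faces
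$$P_h^\pm=\E_{\{b_h,a_{h\pm1}\}}\quad(h\text{ odd}),\qquad S_h=\E_{\{a_{h-2},a_{h+2}\}}\quad(h\text{ even}).$$
Each is reached from a section by mutations at the first two nodes, which do not change the simple arrow between $c$ and $d$. So each is a pentagon. Mutation preserves the symmetriser, so every cluster has exactly two variables of the kinds $a$ and $b$. Hence the pentagons are disjoint and cover all clusters.

We join them along squares in the above facets. Join $P_h^-$ to $P_h^+$ along their edges containing $d_h$. Join $P_{h+1}^+$ to $S_h$ along their edges containing $c_h$. For six of the seven even $h$, join $P_{h-1}^+$ to $P_{h+1}^-$ along their edges containing $c_h$. This is a tree. The edges marked in $P_h^+$ are given by $d_h$, $c_{h-1}$, $c_{h+1}$ and those in $P_h^-$ by $d_h$, $c_{h-1}$. They are distinct, and Lemma~\ref{tree} applies.
\end{proof}

\subsection{Type $H_4$}

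\begin{prop}\label{H4}
The graph $\E(H_4)$ has a Hamilton cycle.
\end{prop}
\begin{proof}
Let the edge $cd$ carry the label $5$. Heights are taken modulo $32$. The variables are now almost positive roots, and the $280$ clusters are the pairwise compatible sets of four of them \cite{FR}. Let $a_0,b_1,c_0,d_1$ be the negative simple roots. A root $x\neq a_0$ is compatible with $a_0$ exactly when its coefficient $u(x)$ at the simple root $-a_0$ vanishes. For $2\leq h\leq15$ we have
$$u(x_{h+1})+u(x_{h-1})=\sum_{y\text{ adjacent to }x}w_{xy}\,u(y_h),$$
where $w_{cd}=w_{dc}$ is the golden ratio $\phi$ and the other $w_{xy}$ are $1$. Starting from $u(b_1)=u(d_1)=u(c_2)=0$ and $u(a_2)=1$, we find $u(b_5)=0$ and
$$\big(u(a_2),u(a_4),\dots,u(a_{16})\big)=(1,0,0,\phi,0,1,\phi,0).$$
So $a_0$ is compatible with $b_{\pm5}$, $a_{\pm4}$, $a_{\pm6}$, $a_{\pm10}$ and $a_{16}$.

The facet $K_h$ of $d_h$ has type $A_3$. Its nine variables all lie on sections through $d_h$, so none is of kind $d$. The sixteen facets $K_h$ are therefore disjoint and contain $224$ clusters. The remaining $32+16+8$ clusters are, for even $h$, the two ends of the edge
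$$L_h=\{a_h,b_{h+5},a_{h+10}\},$$
obtained by adding $a_{h+4}$ or $a_{h+6}$, and the clusters
\begin{align*}
X_h&=\{a_h,a_{h+6},a_{h+10},a_{h+16}\},\\
Y_h=Y_{h+16}&=\{a_h,a_{h+6},a_{h+16},a_{h+22}\}.
\end{align*}
They are partitioned by the eight edges $L_h$ with $h\equiv2\pmod 4$ and the four cycles of length ten
$$X_{h-6},\ L_h,\ X_h,\ Y_h,\ X_{h+16},\ L_{h+16},\ X_{h+10},\ Y_{h-6}\qquad(h=0,4,8,12).$$

In the square $\E_{\{a_h,b_{h+5}\}}$ the side opposite to $L_h$ is the edge $L_h'=\{a_h,b_{h+5},d_{h+3}\}$ of $K_{h+3}$. Also, the facet of $c_h$ is a prism joining a pentagon of $K_{h-1}$ to a pentagon of $K_{h+1}$. No edge $L'_h$ lies in one of these pentagons, as it has no variable of kind $c$.

Now pass through $K_1,K_3,\dots,K_{31}$ in this order. In each facet use Lemma~\ref{A3} to choose a Hamilton cycle through its edge $L'_h$ and the received edge, if any. The next pentagon contains at least three edges of this cycle, and we use one that was not received. By Lemma~\ref{tree} we obtain a cycle on the $224$ clusters which contains every $L_h'$. For $h=0,4,8,12$ join the cycle of length ten to it along $L_h$ and $L_h'$. For $h\equiv2\pmod 4$ replace $L_h'$ by the other three sides of its square.
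\end{proof}

\subsection{All finite types}

\begin{thm}\label{main}
The graph of the generalised associahedron of any finite Coxeter group of rank at least two has a Hamilton cycle. In particular this holds for the exchange graph of every cluster algebra of finite type and rank at least two.
\end{thm}
\begin{proof}
In rank two the graph is a cycle. Types $A$, $D$, $E$, $F_4$ and $H_4$ are covered by Theorem~\ref{AD} and Propositions~\ref{E6}, \ref{E78}, \ref{F4} and \ref{H4}. In types $B$ and $C$ the polytope is the graph associahedron of a cycle, and the graph associahedron of any graph with at least two edges is Hamiltonian \cite{MP}. In type $H_3$ it is a simple $3$-polytope with $32$ vertices, and all simple $3$-polytopes with at most $32$ vertices are Hamiltonian \cite{Ok}.

For a reducible group the graph is the product of the graphs of the components. By Lemma~\ref{tree}, the product of a graph with a Hamilton cycle and a graph with a Hamilton path has a Hamilton cycle. The theorem follows by induction on the number of components.
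\end{proof}

\subsection{Two problems}
In the exceptional types we prescribed only those edges which the induction required.

\begin{problem}
Does every edge of every generalised associahedron of dimension at least two lie on a Hamilton cycle? Which of these graphs have a Hamilton path between any two vertices?
\end{problem}

The graphs $\E(\Delta)$ are the Hasse diagrams of the Cambrian lattices \cite{RS}, which are particular quotients of the weak order. Together with \cite{CSW,HM,BCMMM} this suggests a more general question.

\begin{problem}
Does the Hasse diagram of every lattice quotient of the weak order of type $D$ or $E$ have a Hamilton path?
\end{problem}

\end{document}
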